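\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.28in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{con}{Conventions}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}

\title[Pointed maps and the maximum principle]{Finiteness of pointed maps to moduli spaces\\ via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $U$ be the base of a smooth projective family of varieties with semi-ample canonical bundle and maximal variation. Javanpeykar, Lu, Sun and Zuo proved that a pointed variety has only finitely many pointed maps to $(U,u)$, for every $u$ outside a fixed proper closed subset. We give a short proof. It starts from the Higgs bundle of Viehweg and Zuo and applies the maximum principle twice, once for boundedness and once for rigidity. It uses neither the Kobayashi hyperbolicity of $U$, nor the negatively curved Finsler metrics behind it, nor normal families.
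\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a projective Kobayashi hyperbolic variety, and let $(C,c)$ be a smooth projective pointed curve. By a theorem of Urata \cite{Urata}, only finitely many maps $C\to X$ send $c$ to a given point. This statement has two halves:
\begin{enumerate}
\item the maps in question have bounded degree (\emph{boundedness});
\item none of them moves in an algebraic family fixing the image of $c$ (\emph{rigidity}).
\end{enumerate}
For a non-compact target the second half is delicate, because the rational curves produced by bend-and-break may run into the boundary. We prove both halves for bases of maximally varying families, by an argument that never has to examine these rational curves.

\subsection{Families of varieties with semi-ample canonical bundle}
Throughout, a \emph{maximally varying family} is a smooth projective morphism $V\to U$ of varieties whose fibres are connected with semi-ample canonical bundle, and whose variation in the sense of \cite{Vie83} equals $\dim U$. The base may be singular. Our aim is a new proof of the main theorem of \cite{JLSZ}.

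\begin{alphtheorem}[Javanpeykar--Lu--Sun--Zuo]\label{thm:main}
Let $V\to U$ be a maximally varying family. Then $U$ has a proper Zariski-closed subset $\Sigma$ with the following property. If $u\in U\setminus\Sigma$ and $(Y,y)$ is any pointed variety, then only finitely many morphisms $f\colon Y\to U$ satisfy $f(y)=u$.
\end{alphtheorem}

For bases with a quasi-finite period map, such a statement was obtained earlier by Javanpeykar and Litt \cite{JLitt}. For bases with a quasi-finite moduli map, Javanpeykar, Sun and Zuo \cite{JSZ} use Higgs bundles to prove finiteness with no exceptional set. However, the number of points they must fix on the source curve grows with its genus.

The proof of Theorem \ref{thm:main} in \cite{JLSZ} has four ingredients:
\begin{enumerate}
\item[(a)] the boundedness theorem of Viehweg and Zuo \cite[Theorem~6.2]{VZ02};
\item[(b)] Deng's theorem that $U$ is Kobayashi hyperbolic modulo a proper closed subset \cite[Theorem~B]{Deng}, which rests on a generic Torelli theorem, the construction of a negatively curved Finsler metric, and the Ahlfors--Schwarz lemma;
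\item[(c)] the relative compactness of spaces of pointed discs \cite[\S4]{JLSZ};
\item[(d)] a rigidity lemma for families with non-compact fibres \cite[\S3]{JLSZ}.
\end{enumerate}
Both (a) and (b) start from a Higgs bundle constructed by Viehweg and Zuo, and from standard properties of its Hodge metric. We quote only this common starting point, which is stated in Section \ref{section:higgs}. We then reprove (a) in a few lines and do without (b), (c) and (d).

\subsection{A criterion for rigidity}
The following result is the heart of the proof. Viehweg--Zuo Higgs bundles are recalled in Definition \ref{def:vz}.

\begin{alphtheorem}\label{thm:rigid}
Suppose that $(X,D)$ carries a Viehweg--Zuo Higgs bundle, and put $U=X\setminus D$. There is a proper closed subset $\Sigma\subsetneq U$ with the following property. Let $C$ and $T$ be smooth curves, let $c\in C$, and let $\Phi\colon C\times T\to U$ be a morphism contracting $\{c\}\times T$ to a point $u\notin\Sigma$. Then $\Phi(\cdot,t)$ does not depend on $t$.
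\end{alphtheorem}

Here is the idea. Iterating the Higgs field in the direction of $C$ gives a last non-zero section. We multiply it by a linear form which measures the difference between $\Phi(\cdot,t)$ and $\Phi(\cdot,t_0)$. The leading Taylor coefficient of the product at $c$ is a function of $t$ with values in a \emph{fixed} vector space, namely the fibre of the Higgs bundle at $u$. The maximum principle bounds this coefficient in terms of values on a small circle around $c$, and on that circle the family does not degenerate. Hence the coefficient is constant. It vanishes at $t_0$, so it cannot be a leading coefficient.

\subsection{Relation to earlier arguments}
Passing to the last non-zero iterate and using the negativity of the kernel of the Higgs field is the method of Zuo \cite{Zuo} and Viehweg--Zuo \cite{VZ02,VZ03}. The tensor power trick in Lemma \ref{lem:setup} appears in \cite{VZ03}. Absorbing the growth of the Hodge metric into the big line bundle is an idea of Popa, Taji and Wu \cite{PTW}, and Deng \cite{Deng} used the maximum principle in this setting for his generic Torelli theorem. From \cite{JLSZ} we take the idea of working on a small disc around $c$ and applying Liouville's theorem on the parameter space, as well as the standard reduction to curves.

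The step that appears to be new is to apply Liouville's theorem to a Taylor coefficient in the Higgs bundle rather than to the maps themselves. This is what makes equicontinuity, and hence hyperbolicity, unnecessary.

\begin{con}
A variety is an integral quasi-projective scheme over $\CC$, a curve is a variety of dimension one, and points are closed points. We write $\overline{C}$ for the smooth compactification of a smooth curve $C$. A pair $(X,D)$ consists of a smooth projective variety and a reduced simple normal crossings divisor.
\end{con}

\section{The Higgs bundle of Viehweg and Zuo}\label{section:higgs}
Let $(X,D')$ be a pair. Consider a polarized variation of Hodge structure on $X\setminus D'$ with quasi-unipotent local monodromy, and take its Deligne extension with residue eigenvalues in $[0,1)$. The graded object of the Hodge filtration is a vector bundle $E_0$ on $X$ with a nilpotent Higgs field $\theta\colon E_0\to E_0\otimes\Omega^1_X(\log D')$. Over $X\setminus D'$ it carries the Hodge metric. We need two classical facts.

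\smallskip
\noindent(H1) \emph{Curvature} (\cite[Theorem~5.2]{Griffiths}, \cite[\S7]{Schmid}). Let $f$ be a holomorphic map from a disc with coordinate $z$ to $X\setminus D'$. Put $\theta_z=(f^*\theta)(\partial_z)$, and let $\nabla$ be the Chern connection. Every holomorphic section $\psi$ of $f^*E_0$ satisfies
\[
\partial_z\partial_{\bar z}\|\psi\|^2=\|\nabla_z\psi\|^2+\|\theta_z^*\psi\|^2-\|\theta_z\psi\|^2 .
\]

\noindent(H2) \emph{Growth} (\cite[Theorem~6.6]{Schmid}, \cite[Theorem~5.21]{CKS}; see also \cite[\S3]{PTW}). Near a point of $D'$ with local equation $h$, the Hodge norm of a holomorphic section of $E_0$ is $O(|\log|h||^A)$ for some $A$.

\begin{definition}\label{def:vz}
A \emph{Viehweg--Zuo Higgs bundle} on a pair $(X,D)$ consists of $D'\supset D$ and $(E_0,\theta)$ as above, a big line bundle $L$ on $X$, and a coherent subsheaf $F\subset L^{-1}\otimes E_0$ such that
\[
H^0(X,F)\neq0\qquad\text{and}\qquad \theta(F)\subset F\otimes\Omega^1_X(\log D).
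\]
\end{definition}

Thus the poles of $\theta$ on $F$ lie along the smaller divisor $D$. The next theorem is the only result on families of varieties that we use.

\begin{theorem}[Viehweg--Zuo]\label{thm:vz}
Let $V\to U$ be a maximally varying family. Then there are a pair $(X,D)$ carrying a Viehweg--Zuo Higgs bundle and a proper birational morphism $\mu\colon X\setminus D\to U$.
\end{theorem}

The construction is that of \cite[\S4]{VZ02}, applied after resolving the singularities of $U$. For the formulation given here, see \cite[Proposition~2.7]{PTW} and \cite[Definition~1.1 and \S1.2]{Deng}.

A tensor power puts these data in a convenient form. Fix a Viehweg--Zuo Higgs bundle on $(X,D)$ and an embedding $X\subset\PP^N$.

\begin{lemma}\label{lem:setup}
There exist a vector bundle $E$ on $X$ with a Higgs field $\theta\colon E\to E\otimes\Omega^1_X(\log D')$, a non-zero section $e$ of $E(-1)$, an integer $n\geq0$, and a function $\|\cdot\|$ on the total space of $E$, such that the following hold.
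\begin{enumerate}
\item For $k\geq 0$, the iterate $\theta^ke$ is a section of $E(-1)\otimes\Omega^1_X(\log D)^{\otimes k}$. It is zero for $k>n$.
\item The function $\|\cdot\|$ is continuous. It is a hermitian norm on $E_x$ for $x\notin D'$, and it is zero on $E_x$ for $x\in D'$.
\item Let $f\colon B\to X$ be a holomorphic map from a Riemann surface. If a holomorphic section $\psi$ of $f^*E$ is killed by $f^*\theta$ outside $f^{-1}(D')$, then $\|\psi\|^2$ is subharmonic on all of $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $L$ is big, $L^{\nu}\otimes\OO_X(-1)\otimes\OO_X(-D')$ has a non-zero section $s$ for some $\nu\geq1$. Choose $0\neq\xi\in H^0(X,F)$ and put
\[
E=E_0^{\otimes\nu}(-D'),\qquad e=s\cdot\xi^{\otimes\nu}.
\]
Over $X\setminus D'$ the bundle $E$ belongs to the $\nu$-th tensor power of the variation of Hodge structure. We give it the corresponding Hodge metric and Higgs field. The latter is nilpotent and acts by the Leibniz rule. Each $\theta^j\xi$ has logarithmic poles along $D$ only, so (1) follows.

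Near a point of $D'$ with local equation $h$, (H2) shows that the members of a holomorphic frame of $E$ have norm $O(|h|\,|\log|h||^{\nu A})$. So the norm extends continuously by zero over $D'$, which is (2).

In (3), the function $\|\psi\|^2$ is continuous, and it is subharmonic outside $f^{-1}(D')$ by (H1). At a point of $f^{-1}(D')$ it is zero, so the sub-mean value inequality holds there too.
\end{proof}

Until the proof of Theorem \ref{thm:main} we keep this notation, and we set
\[
U=X\setminus D,\qquad \Sigma=U\cap\big(D'\cup\{e=0\}\big).
\]

\section{Boundedness}\label{section:bounded}
The following is a version of the Arakelov inequality of \cite{VZ02}.

\begin{lemma}\label{lem:bounded}
Let $C=\overline{C}\setminus S$ be a smooth curve of genus $g$. If $f\colon\overline{C}\to X$ is a morphism with $f(C)\subset U$ and $f(C)\not\subset\Sigma$, then
\[
\deg f^*\OO_X(1)\leq g+n\max\{0,\,2g-2+\#S\}.
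\]
\end{lemma}
\begin{proof}
Put $K=\Omega^1_{\overline{C}}(S)$. Since $f^{-1}(D)\subset S$, the iterate $\theta^ke$ pulls back to a section $\sigma_k$ of $f^*(E(-1))\otimes K^{k}$. We have $\sigma_0\neq0$. Let $m\leq n$ be the largest index with $\sigma_m\neq0$.

If the inequality fails, then $f^*\OO_X(1)\otimes K^{-m}$ has degree greater than $g$. By Riemann--Roch it has a section $\ell\neq0$, and $\ell$ has a zero. Now $\ell\sigma_m$ is a non-zero section of $f^*E$ killed by $f^*\theta$. Hence $\|\ell\sigma_m\|^2$ is subharmonic on the compact surface $\overline{C}$, and therefore constant. It has a zero, so it vanishes identically. This is impossible, as $f(C)\not\subset D'$.
\end{proof}

\section{Rigidity of pointed maps}\label{section:rigidity}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Suppose that $\Phi(\cdot,t)$ depends on $t$, and fix $t_0\in T$. As $X$ is projective, $\Phi$ extends to a morphism $\Phi\colon(C\times\overline{T})\setminus Z\to X$, where $Z\subset C\times(\overline{T}\setminus T)$ is finite.

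Choose homogeneous coordinates $x_0,\dots,x_N$ with $x_0(u)\neq0$. Choose an open disc $\Delta\subset C$, with coordinate $z$ centred at $c$, such that $x_0$ has no zero on $\Phi(\Delta\times\{t_0\})$. Finally, choose a circle $\Gamma=\{|z|=r\}\subset\Delta$ such that $\Gamma\times\overline{T}$ misses $Z$. We work on the connected complex surface
\[
W=(\Delta\times\overline{T})\setminus Z,
\]
which contains both $\Delta\times T$ and the compact set $\Gamma\times\overline{T}$.

\smallskip
\emph{Step 1: a linear form.} Consider the holomorphic sections
\[
\ell_i=\Phi^*x_i-\frac{x_i}{x_0}\big(\Phi(z,t_0)\big)\cdot\Phi^*x_0\qquad(1\leq i\leq N)
\]
of $\Phi^*\OO_X(1)$ on $W$. Their common zeros are the points with $\Phi(z,t)=\Phi(z,t_0)$. So they all vanish on $\Delta\times\{t_0\}$. By our assumption and the identity theorem, one of them is not identically zero. Call it $\ell$.

\smallskip
\emph{Step 2: the last iterate.} The derivative $v=d\Phi(\partial_z)$ is a holomorphic section of $\Phi^*T_X(-\log D)$ on $W$. Indeed, $\Phi^{-1}(D)$ lies in $C\times(\overline{T}\setminus T)$. Hence a local equation of a component of $D$ pulls back to a unit times a power of a local coordinate on $\overline{T}$, and its logarithmic derivative with respect to $z$ is holomorphic.

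By Lemma \ref{lem:setup}(1), contracting $\theta^ke$ with $v^{\otimes k}$ gives a holomorphic section $\sigma_k$ of $\Phi^*(E(-1))$ on $W$. We have $\sigma_0\not\equiv0$ because $e(u)\neq0$. Let $m$ be the largest index with $\sigma_m\not\equiv0$, and write
\[
\ell\,\sigma_m=z^a\,\psi,
\]
where $a\geq0$ and $\psi$ is a holomorphic section of $\Phi^*E$ on $W$ that does not vanish identically on $\{0\}\times T$. Since $\Phi(0,t)=u$ for all $t\in T$, we obtain a holomorphic map
\[
\beta\colon T\to E_u,\qquad\beta(t)=\psi(0,t).
\]
By construction $\beta\not\equiv0$. On the other hand $\psi$ vanishes on $\Delta\times\{t_0\}$, as $\ell$ does, so $\beta(t_0)=0$.

\smallskip
\emph{Step 3: the maximum principle.} Fix $t\in T$. Since $\sigma_{m+1}\equiv0$, the section $\psi(\cdot,t)$ is killed by the pull-back of $\theta$ along $\Phi(\cdot,t)\colon\Delta\to X$. By Lemma \ref{lem:setup}(3), the function $\|\psi(\cdot,t)\|^2$ is subharmonic on $\Delta$. Therefore
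\[
\|\beta(t)\|\leq\max_{z\in\Gamma}\|\psi(z,t)\|\leq\max_{\Gamma\times\overline{T}}\|\psi\| .
\]
The right-hand side is independent of $t$, and it is finite because $\|\psi\|$ is continuous on $W$. As $u\notin D'$, the function $\|\cdot\|$ is a norm on $E_u$. Thus $\beta$ is bounded, so it extends holomorphically to $\overline{T}$ and is constant. This contradicts Step 2.
\end{proof}

\begin{remark}
The following observation is not needed for Theorem \ref{thm:main}. It shows that even if one grants Deng's theorem, ingredients (c) and (d) reduce to a few lines.

Let $U$ be any variety whose Kobayashi pseudometric $d_U$ is non-degenerate near $u$, and let $\Phi\colon C\times T\to U$ contract $\{c\}\times T$ to $u$. Take a small compact neighbourhood $Q$ of $u$ inside an affine open subset. By continuity, $d_U(u,\cdot)\geq\delta>0$ on $\partial Q$. Let $\Delta$ be a disc around $c$ on which $d_C(c,\cdot)<\delta$. Each $\Phi(\Delta\times\{t\})$ is connected, contains $u$ and misses $\partial Q$, so it lies in $Q$. For $z\in\Delta$, the affine coordinates of $\Phi(z,\cdot)$ are thus bounded on $T$, hence constant. So $\Phi(\cdot,t)$ does not depend on $t$.
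\end{remark}

\section{Finiteness}\label{section:final}
We first combine boundedness and rigidity for curves.

\begin{lemma}\label{lem:curves}
Let $U=X\setminus D$ and $\Sigma$ be as in Section \ref{section:higgs}, and let $u\in U\setminus\Sigma$. For every smooth pointed curve $(C,c)$, the set $H$ of morphisms $(C,c)\to(U,u)$ is finite.
\end{lemma}
\begin{proof}
Each element of $H$ extends to a morphism $\overline{C}\to X$, whose degree is bounded by Lemma \ref{lem:bounded}. So $H$ is a subset of a quasi-projective scheme $M=\Hom^{\leq d}(\overline{C},X)$; see \cite[\S2]{Debarre}. Let $\mathrm{ev}\colon C\times M\to X$ be the evaluation morphism. Then $H$ is obtained from the closed subset $\{f\in M: f(c)=u\}$ by removing the projection of $\mathrm{ev}^{-1}(D)$. By Chevalley's theorem, $H$ is constructible. If it were infinite, it would contain a smooth locally closed curve $T$, and $\mathrm{ev}\colon C\times T\to U$ would contradict Theorem \ref{thm:rigid}.
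\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Now let $U$ be the base of the given family. Let $\mu\colon U'=X\setminus D\to U$ be as in Theorem \ref{thm:vz}, and let $\Sigma'\subsetneq U'$ be the closed subset of Lemma \ref{lem:curves}. Choose a proper closed subset $\Sigma\subsetneq U$ which contains $\mu(\Sigma')$ and outside which $\mu$ is an isomorphism. Let $u\in U\setminus\Sigma$, and let $u'$ be its preimage in $U'$.

Suppose that $f_1,f_2,\ldots\colon(Y,y)\to(U,u)$ are pairwise distinct. The loci $\{f_i=f_j\}$ with $i\neq j$ are countably many proper closed subsets of $Y$, so some point $y'$ lies outside all of them. Join $y$ to $y'$ by an irreducible curve and normalize it. This gives a smooth pointed curve with a morphism $\gamma\colon(C,c)\to(Y,y)$ whose image contains $y'$. The maps $f_i\circ\gamma$ are then pairwise distinct. Each lifts to a morphism $(C,c)\to(U',u')$, because $C$ is a smooth curve and $\mu$ is proper and an isomorphism near $u$. This contradicts Lemma \ref{lem:curves}.
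\end{proof}

\end{document}
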